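# Exact finite-size scaling of quasi-Bose–Einstein condensation in quantum multiple dark-soliton states at every coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a finite-size scaling law for the one-particle reduced density matrix of quantum multiple dark-soliton states in the Lieb–Liniger model. It holds at every fixed repulsive coupling, in operator norm, with a power-law error that is uniform in time. Each hole acts on the quasi-condensate as a phase step, whose height follows from a linear integral equation and whose position is distributed according to the wave packet. In an eigenstate with holes, the condensate fraction is an explicit multiple, smaller than one, of the ground-state value. Localized Gaussian packets attain the ground-state value. They keep it through their collisions until the solitons spread over the ring, and we determine this crossover. The proof rests on an inequality for transfer-matrix eigenvalues, which controls the remainder of the form factor expansion in excited states.

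## 1. Introduction

Cold atomic gases in one dimension support dark solitons, although quantum fluctuations leave them only a quasi-condensate. It is natural to ask how much of this quasi-condensate survives when solitons are present. We study the question for the Lieb–Liniger Hamiltonian [1]

$$
\mathcal H=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+2c\sum_{j<l}\delta(x_j-x_l),\qquad c>0,
$$

on a ring of length $L$ with density $n=N/L$. Following Penrose and Onsager [2], the condensate fraction $n_0$ of a state is the largest eigenvalue of its one-particle reduced density matrix $\hat\rho_1$, divided by $N$.

Quantum dark solitons were constructed as superpositions of one-hole Bethe states in [3]. Gaussian weights were introduced in [4, 5], and states with several solitons in [6]. Further recent studies are [7]. Kinjo, Sato and Deguchi [8] computed the dynamics of double dark solitons numerically and fitted a finite-size scaling form to $n_0$ in the ground state. They assumed that the ground-state value also describes their soliton states, and left open whether the form factor expansion saturates in excited states. Shamailov and Brand [4] likewise expected Gaussian packets to be well condensed at weak coupling, but had no access to $n_0$. The one-hole eigenstates themselves are known to be fragmented at weak or zero coupling [9].

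For the ground state, Haldane's harmonic-fluid theory predicts $n_0\propto N^{-\theta}$, where $1/(2\theta)$ is the Luttinger parameter [10]. The large-volume behaviour of individual form factors was derived in [11]. Summing them over excitations at the Fermi points reproduces the predicted power laws [12], provided that the remaining states can be neglected.

In the present paper we determine $\hat\rho_1$ to leading order for states with any fixed number $m$ of solitons, at any $c>0$ and for all times, without such an assumption. The result is

$$
\hat\rho_1\simeq \mathcal A\,N^{1-\theta}\int|\chi(X)|^2\,U_X\,\mathcal G\,U_X^*\,dX .
$$

Here $\mathcal G$ is Haldane's kernel, $U_X$ imprints phase steps at $X=(X_1,\dots,X_m)$, and $\chi$ is the Fourier transform of the weights of the superposition. The amplitude $\mathcal A$ does not depend on the solitons. The case $m=2$ gives double dark solitons, and $m=0$ gives the ground state with which we compare them.

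Section 2 defines the states and collects estimates on Bethe roots. Section 3 states the scaling law and derives the dynamics from it. Section 4 proves the scaling law, and Section 5 discusses its scope.

## 2. Method

Throughout, $c$ and $n$ are fixed and $N$ is large. Constants $C$ do not depend on $N$.

### 2.1. Bethe ansatz equations

For a Bethe state $\mu$ with $N'\in\{N-1,N,N+1\}$ roots $\mu_1<\dots<\mu_{N'}$, define the counting function

$$
\zeta_\mu(x)=\frac{N+1}{2}+\frac{Lx}{2\pi}+\frac1\pi\sum_l\arctan\frac{x-\mu_l}{c}.
$$

The Bethe equations say that the *labels* $\zeta_\mu(\mu_l)$ lie in $\mathbb Z+(N'-N)/2$. The energy and momentum are $E_\mu=\sum\mu_l^2$ and $P_\mu=\sum\mu_l$. The Bethe states form an orthonormal basis [13].

Put $K(x)=2c/(x^2+c^2)$. The Jacobian of the labels with respect to the roots is $G/2\pi$, where

$$
G_{il}=2\pi\zeta_\mu'(\mu_i)\delta_{il}-K(\mu_i-\mu_l)
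$$

is the Gaudin matrix. It is symmetric, its off-diagonal entries are negative, and its row sums equal $L$. Hence $G^{-1}$ has nonnegative entries and

$$
\|G^{-1}\|_{\ell^1\to\ell^1}=\|G^{-1}\|_{\ell^\infty\to\ell^\infty}=1/L. \tag{1}
$$

The same holds for an average of Gaudin matrices.

Let $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ be the entries of the monodromy matrix in the conventions of [14]. We fix phases by taking $|\mu\rangle$ to be a positive multiple of $\prod_l e^{-i\mu_lL/2}\mathsf B(\mu_l)|0\rangle$, up to a phase common to each particle-number sector.

### 2.2. Dressed functions and the phase step

The operator $\hat Kf(x)=\frac1{2\pi}\int_{-q}^qK(x-y)f(y)\,dy$ has norm less than one. Define $f^{\rm dr}$ on the real line by $f^{\rm dr}=f+\hat Kf^{\rm dr}$. Put $Z=1^{\rm dr}>1$, and fix the Fermi rapidity $q$ by $\int_{-q}^qZ=2\pi n$. We set

$$
\nu=\frac1{2Z(q)}<\frac12,\qquad \theta=2\nu^2<\frac12 .
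$$

The formula $\int f\,d\sigma=\nu[f^{\rm dr}(q)+f^{\rm dr}(-q)]$ defines an even probability measure $\sigma$ on $[-q,q]$. Put

$$
\phi(h)=\frac1\pi\int\arctan\frac{h-x}{c}\,d\sigma(x),\qquad \alpha(h)=\frac12-\phi(h)\in(0,1). \tag{2}
$$

A hole of rapidity $h$ will carry the phase step $2\pi\alpha(h)$.

Let $\varepsilon=(x^2-E_F)^{\rm dr}$, with $E_F$ chosen so that $\varepsilon(\pm q)=0$. Then $\varepsilon'=(2x)^{\rm dr}$, and the velocity of a hole is $v=\varepsilon'/Z$. Since $K(x-y)\ge K(x+y)$ for $x,y\ge0$, the operator $\hat K$ preserves the class of odd functions that are nonnegative for $x\ge0$. Therefore

$$
\varepsilon'(x)\ge2x\quad(x\ge0),\qquad |\varepsilon(x)|\ge|x^2-q^2|, \tag{3}
$$

and $\varepsilon$ has the sign of $x^2-q^2$.

### 2.3. Sums over Bethe roots

The *grid* of $\mu$ is $\zeta_\mu^{-1}(\mathbb Z+(N'-N)/2)$. A *particle* is a root outside $[-q,q]$, and a *hole* is an unoccupied grid point in $[-q,q]$. Let $J_-$ and $J_+$ be the labels of the first and last grid points in $[-q,q]$, and define

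$$
\xi_\mu=\sum_{\rm particles}\delta_x-\sum_{\rm holes}\delta_x+\big(J_++\tfrac12-\zeta_\mu(q)\big)\delta_q+\big(\zeta_\mu(-q)-J_-+\tfrac12\big)\delta_{-q}.
$$

The last two coefficients have modulus at most $1/2$.

**Lemma 1.** *Let $\|f\|_*=\|f\|_\infty+\|f'\|_\infty+\|f''\|_{L^1}$, with norms on $[-q,q]$. Uniformly over all Bethe states with $|N'-N|\le1$,*

$$
\sum_lf(\mu_l)=\frac L{2\pi}\int_{-q}^qf^{\rm dr}+\xi_\mu(f^{\rm dr})+O(\|f\|_*/L). \tag{4}
$$

*Proof.* By the Euler–Maclaurin formula, the sum of $f^{\rm dr}$ over the grid in $[-q,q]$ equals $\int_{-q}^qf^{\rm dr}\zeta_\mu'$, plus the two boundary terms of $\xi_\mu(f^{\rm dr})$, plus

$$
\int_{-q}^q(f^{\rm dr})'\,\big(\{\zeta_\mu\}-\tfrac12\big)\,dx,
$$

where braces denote the fractional part. We have $\zeta_\mu'\ge L/2\pi$ and $|\zeta_\mu''|\le CL$. One more integration by parts therefore bounds the last integral by $C\|f\|_*/L$. Finally,

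$$
\int_{-q}^qf^{\rm dr}\zeta_\mu'=\frac L{2\pi}\int_{-q}^qf^{\rm dr}+\sum_l(f^{\rm dr}-f)(\mu_l).
$$

Rearranging gives (4). ∎

**Lemma 2.** *Suppose that $\sum_l|\zeta_\mu(\mu_l)-l|\le CL$, where the labels may be arbitrary real numbers. Then*

$$
\sum_lf(\mu_l)=\frac L{2\pi}\int_{-q}^qfZ+O(\|f\|_{C^1}),\qquad \zeta_\mu(x)=\frac L{2\pi}\int_{-q}^xZ+O(1).
$$

*The second estimate may be differentiated any fixed number of times.*

*Proof.* Define $x_l$ by $\frac L{2\pi}\int_{-q}^{x_l}Z=l$. Comparing sums with integrals proves both estimates for the set $\{x_l\}$. Its labels are thus $l+O(1)$. Applying (1) along the segment from $x$ to $\mu$ gives $\sum_l|\mu_l-x_l|\le C$, which transfers the estimates to $\mu$. ∎

### 2.4. Quantum multiple dark-soliton states

Fix $m\ge0$ and rapidities $-q<h_1<\dots<h_m<q$. Put $\bar N=N+m$ and $b_a^0=\lfloor\frac L{2\pi}\int_{-q}^{h_a}Z\rfloor$. As in [8], we extend the ground-state configuration by $m$ sites on the right and then remove $m$ labels. The extended blocks for $N$ and $N+1$ particles are

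$$
\mathcal I_0=\{1,\dots,\bar N\},\qquad \mathcal J_0=\{\tfrac12,\tfrac32,\dots,\bar N+\tfrac12\}.
$$

For $j\in\mathbb Z^m$ with all $|j_a|\le\sqrt N$, let $|j,N\rangle$ have the labels $\mathcal I_0\setminus\{b_a^0-j_a\}$. Let $|j,N+1\rangle$ have the labels $\mathcal J_0\setminus\{b_a^0-j_a+\frac12\}$. We multiply both vectors by $(-1)^{j_1+\dots+j_m}$, which fixes the origin of the soliton coordinates.

By Lemma 2, the state $\lambda=|j,N\rangle$ has holes at

$$
h_a^\lambda=h_a-\frac{2\pi j_a}{LZ(h_a)}+O(1/L). \tag{5}
$$

The other atoms of $\xi_\lambda$ are bounded in number and lie within $O(1/L)$ of $\pm q$.

Let $\mathbb T=\mathbb R/\mathbb Z$. For a normalized function $\chi(X)=\sum_j\hat\chi(j)e^{2\pi ij\cdot X}$ on $\mathbb T^m$, with $j$ in the above range, the quantum $m$-soliton state is

$$
|\chi,N\rangle=\sum_j\hat\chi(j)\,|j,N\rangle .
$$

We define $|\chi,N+1\rangle$ in the same way.

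### 2.5. One-particle reduced density matrix

We regard $\hat\rho_1$ as an operator of trace $N$ on $L^2(\mathbb T)$, in the variable $s=x/L$. Let $\mathcal G$ be the integral operator with kernel $|2\sin\pi(s-s')|^{-\theta}$. It is compact, and its eigenvalues on the plane waves $e^{2\pi irs}$ satisfy

$$
g_0=\frac{\Gamma(1-\theta)}{\Gamma(1-\theta/2)^2},\qquad g_{-r}=g_r,\qquad \frac{g_{r+1}}{g_r}=\frac{r+\theta/2}{r+1-\theta/2}\quad(r\ge0).
$$

Put $\alpha_a=\alpha(h_a)$. Let $u_a$ be the periodic function equal to $e^{2\pi i\alpha_a(s-1/2)}$ on $(0,1)$. Its Fourier coefficients are

$$
\hat u_a(d)=\frac{\sin\pi\alpha_a}{\pi(\alpha_a-d)}.
$$

We write $U_X(s)=\prod_au_a(s-X_a)$, and use the same symbol for multiplication by this function.

## 3. Dynamics of the quasi-condensate in quantum dark-soliton states

### 3.1. The scaling law

**Theorem.** *There is a constant $\mathcal A>0$, depending only on $c$ and $n$, with the following property. Fix $m$, the rapidities $h_a$, and $0<\kappa<(1-2\theta)/8$. Suppose that*

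$$
e_\chi:=N^{-\kappa}\sum_j|\hat\chi(j)|\le1 .
$$

*Then the reduced density matrix of $|\chi,N\rangle$ satisfies, in operator norm,*

$$
\big\|N^{\theta-1}\hat\rho_1-\mathcal A\,\mathcal G[\chi]\big\|\le Ce_\chi,\qquad \mathcal G[\chi]=\int_{\mathbb T^m}|\chi(X)|^2\,U_X\mathcal GU_X^*\,dX. \tag{6}
$$

*With a suitable common phase of the $(N+1)$-particle states, the matrix element of the field operator satisfies*

$$
\Big\|N^{\theta/2}\langle\chi,N|\hat\psi(Ls)|\chi',N+1\rangle-\sqrt{n\mathcal A}\int\overline{\chi(X)}\chi'(X)\,U_X(s)\,dX\Big\|_{L^2(ds)}\le Ce_\chi. \tag{7}
$$

*The constant $C$ does not depend on $\chi$ or $\chi'$.*

Time evolution replaces $\hat\chi(j)$ by $\hat\chi_t(j)=e^{-iE_jt}\hat\chi(j)$, where $E_j$ is the energy of $|j,N\rangle$. This leaves $e_\chi$ unchanged, so the theorem holds uniformly for all real $t$.

For $m=0$ we obtain the ground-state value $n_0^{\rm GS}=\mathcal Ag_0N^{-\theta}(1+O(N^{-\kappa}))$. The amplitude cancels from the ratio

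$$
n_0/n_0^{\rm GS}=\|\mathcal G[\chi]\|/g_0+O(e_\chi). \tag{8}
$$

### 3.2. Eigenstates with holes

**Corollary 1.** *For $m\ge1$, the eigenstates $|j,N\rangle$ satisfy*

$$
\frac{n_0}{n_0^{\rm GS}}\longrightarrow\frac1{g_0}\max_{k\in\mathbb Z}\sum_{d\in\mathbb Z^m}g_{k-d_1-\dots-d_m}\prod_a\frac{\sin^2\pi\alpha_a}{\pi^2(\alpha_a-d_a)^2}<1. \tag{9}
$$

*For $m=1$ and $h_1=0$, the maximum is attained at both $k=0$ and $k=1$, and the limit is*

$$
\frac{\Gamma(1-\theta/2)^2}{\pi\,\Gamma(3/2-\theta/2)^2}. \tag{10}
$$

*Proof.* Here $|\chi|=1$. The operator $\mathcal G[\chi]$ is then diagonal in plane waves, with the sums in (9) as eigenvalues. Each sum is an average of the $g_r$ with strictly positive weights, so it is smaller than $g_0$. The sums also tend to zero as $|k|\to\infty$. This proves (9).

For $h_1=0$ we have $\alpha_1=1/2$. The eigenvalues are a convolution of two symmetric unimodal sequences, centred at $0$ and at $1/2$, so they are largest at $k=0,1$. For $0<s<1$ we have $\int u_1(s-X)\overline{u_1(-X)}\,dX=e^{i\pi s}(1-2s)$. The largest eigenvalue is therefore

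$$
\int_0^1\frac{(1-2s)\cos\pi s}{(2\sin\pi s)^{\theta}}\,ds=\frac1{\pi(1-\theta)}\int_0^1(2\sin\pi s)^{1-\theta}ds=\frac{\Gamma(1-\theta)}{\pi\,\Gamma(3/2-\theta/2)^2}.
$$

Dividing by $g_0$ gives (10). ∎

Thus a single hole fragments the quasi-condensate at every coupling. The ratio (10) tends to $4/\pi^2$ as $\theta\to0$.

### 3.3. Time evolution with Gaussian weights

Take $\hat\chi(j)\propto\exp(-|j|^2/4W^2-2\pi ij\cdot X^0)$, where $W\to\infty$ and $W^{m/2}=o(N^\kappa)$. Then $e_\chi\to0$.

**Corollary 2.** *For $t=o(L^2)$,*

$$
\big\|N^{\theta-1}\hat\rho_1(t)-\mathcal A\,\mathbb E[U_X\mathcal GU_X^*]\big\|\to0,
$$

*where the $X_a$ are independent normal variables modulo one. Their means are $X_a(t)=X_a^0+v(h_a)t/L$, and their standard deviations are*

$$
\varsigma_a=\frac{2\pi|v'(h_a)|}{Z(h_a)}\,\frac{W|t|}{L^2}.
$$

*In particular:*

1. *If $|t|\ll L^2/W$, then $n_0/n_0^{\rm GS}\to1$, and the condensate orbital is asymptotically $U_{X(t)}$.*
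2. *If $L^2/W\ll|t|\ll L^2$ and all $v'(h_a)\ne0$, then $n_0/n_0^{\rm GS}$ tends to the eigenstate value (9).*

The condition on $v'$ excludes at most finitely many rapidities, because $v$ is analytic and nonconstant.

*Proof.* Increasing $j_a$ by one raises a single label by one. We vary this label continuously. By Lemma 2,

$$
\sum_lG_{il}v(\lambda_l)=L\,(\varepsilon'-\hat K\varepsilon')(\lambda_i)+O(1)=2L\lambda_i+O(1).
$$

By (1), the derivative of the energy with respect to the $i$-th label is

$$
2\pi(G^{-1}2\lambda)_i=2\pi v(\lambda_i)/L+O(L^{-2}).
$$

Together with (5), this gives, for fixed $r\in\mathbb Z^m$,

$$
E_{j+r}-E_j=\sum_ar_a\Big[\frac{2\pi v(h_a)}L-\frac{4\pi^2v'(h_a)}{L^2Z(h_a)}\,j_a\Big]+O(L^{-2}).
$$

Since $t=o(L^2)$ and $W\to\infty$, Poisson summation yields

$$
\int|\chi_t|^2e^{2\pi ir\cdot X}dX=\sum_j\overline{\hat\chi_t(j+r)}\,\hat\chi_t(j)=\prod_ae^{2\pi ir_aX_a(t)-2\pi^2r_a^2\varsigma_a^2}+o(1).
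$$

The map $X\mapsto U_X\mathcal GU_X^*$ is norm continuous, since $\mathcal G$ is compact and $U_X$ is strongly continuous. We approximate it uniformly by trigonometric polynomials in $X$ and apply (6). The statement about the orbital follows because the eigenvalue $g_0$ is simple. ∎

Two solitons with different velocities collide at intervals of order $L$. The ground-state condensate fraction therefore survives $o(L/W)$ collisions.

For these localized packets, (7) with $\chi'=\chi$ shows that the field matrix element is asymptotically proportional to the condensate orbital. This justifies its use as a macroscopic wave function in [3, 8]. Its squared norm on the ring is asymptotically $Nn_0/g_0$, which is smaller than the condensate number.

## 4. Proof of the finite-size scaling

Fix $\lambda=|j,N\rangle$ and write $b_a=b_a^0-j_a$. All estimates are uniform in $j$. Let $a_k^\dagger$ create a particle of momentum $p=2\pi k/L$. We expand $a_k^\dagger|\lambda\rangle$ in Bethe states, evaluate the leading terms, and then bound all the others. Put

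$$
M=L^{3/4},\qquad \delta=M/L=L^{-1/4}.
$$

### 4.1. Form factors of soft states

Let $Y_+$ and $Y_-$ be partitions. Raise the $i$-th highest element of $\mathcal J_0$ by the $i$-th part of $Y_+$, and lower the $i$-th lowest by the $i$-th part of $Y_-$. Call the resulting set $\mathcal J$, and remove from it the labels $b_a'=b_a+\frac12-d_a$.

We denote the corresponding Bethe vector, multiplied by $(-1)^{\sum(j_a+d_a)}$, by $\mu=|j+d,Y_+,Y_-\rangle$. We call it *soft* if $|Y_\pm|\le M$ and all $|d_a|\le M$. Its momentum is given by

$$
\frac L{2\pi}(P_\mu-P_\lambda)=\sum_ad_a+|Y_+|-|Y_-|. \tag{11}
$$

Let $s_Y(t)=\prod_{\square\in Y}(t+{\rm ct}(\square))/{\rm hook}(\square)$, where the content ${\rm ct}$ is the column index minus the row index.

**Proposition 1.** *Uniformly over soft states,*

$$
\langle\mu|\hat\psi^\dagger(0)|\lambda\rangle=\sqrt{n\mathcal A}\,N^{-\theta/2}\,s_{Y_+}(\nu_+)\,s_{Y_-}(\nu_-)\prod_a\hat u_a(d_a)\,\big(1+O(\delta\log L)\big), \tag{12}
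$$

*where $\nu_\pm=\nu+O(\delta)$, and $\mathcal A>0$ depends only on $c$ and $n$.*

The separation into smooth and discrete factors below follows [11]. We need in addition uniformity, signs, and the positivity of $\mathcal A$.

*Proof.* In this proof, "a constant" means a number depending only on $c$ and $n$.

**Step 1: the shift of the roots.** Put $\sigma_L=\sum\delta_{\mu_l}-\sum\delta_{\lambda_i}$ and $\phi_L=\zeta_\mu-\zeta_\lambda$. Lemma 2 applies to both states. Counting labels at the two edges gives

$$
(\xi_\mu-\xi_\lambda)(f)=\ell_+f(q)+\ell_-f(-q)+O(\delta\|f\|_{C^1}),\qquad \ell_\pm=\tfrac12\mp\phi_L(\pm q).
$$

Apply (4) with $f=1$ and with $f=2x$, and use (11). This gives

$$
(\ell_++\ell_-)Z(q)=1+O(\delta),\qquad (\ell_+-\ell_-)\varepsilon'(q)=O(\delta).
$$

Hence $\ell_\pm=\nu+O(\delta)$, and

$$
\sigma_L(f)=\sigma(f)+O(\delta\|f\|_{C^2}), \tag{13}
$$

with the norm taken on any fixed neighbourhood of $[-q,q]$. It follows that $\phi_L=\phi+O(\delta)$, together with its derivatives, and that $\phi(q)=\frac12-\nu$. In particular, $|\phi_L|$ is bounded away from $1/2$ near $[-q,q]$.

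**Step 2: the determinant.** Define

$$
R(z)=\frac{\prod_i(z-\lambda_i)}{\prod_l(z-\mu_l)}=\sum_l\frac{r_l}{z-\mu_l},\qquad S(z)=i[R(z+ic)-R(z-ic)]=\sum_lr_lK(z-\mu_l).
$$

Write $K_{il}=K(\mu_i-\mu_l)$, and let $\Delta$ denote the positive Vandermonde product. For the vectors of Section 2.1, the determinant formula of [15] gives the form factor, up to a phase depending only on $N$, as

$$
F=\frac{\Delta(\mu)\Delta(\lambda)}{\prod_{l,i}(\mu_l-\lambda_i)}\left[\frac{\prod_{i>l}((\mu_i-\mu_l)^2+c^2)}{\prod_{i>l}((\lambda_i-\lambda_l)^2+c^2)}\right]^{1/2}\frac{\det_{i,l\le N}\big[S(\mu_i)\delta_{il}-r_i(K_{il}-K_{N+1,l})\big]}{\sqrt{\det G(\mu)\det G(\lambda)}}. \tag{14}
$$

The matrix $\mathcal L_{il}=S(\mu_i)\delta_{il}-r_iK_{il}$, of size $N+1$, annihilates the vector $r$, and $\sum r_l=1$. Consequently

$$
\det(\mathcal L+rw^T)=(w\cdot r)\det(\mathcal L+r\mathbf 1^T)
$$

for every vector $w$. Choose $w_l=K_{N+1,l}$ and expand along the last row. The determinant in the numerator of (14) becomes

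$$
\mathcal D\prod_lS(\mu_l),\qquad \mathcal D=\det_{N+1}\Big[\delta_{il}-\frac{r_i}{S(\mu_i)}(K_{il}-1)\Big].
$$

We show that $S(\mu_i)>0$ and that $\mathcal D$ has a positive limit. By (13), away from $[-q,q]$ we have $R=R_\infty+O(\delta)$, where

$$
R_\infty(z)=\exp\Big[-\int\log(z-x)\,d\sigma(x)\Big].
$$

This function maps the upper half-plane to the lower one, is real on $\mathbb R\setminus[-q,q]$, and behaves as $1/z$ at infinity. It is therefore the Cauchy transform of a probability measure $\varrho$ on $[-q,q]$. The limit $S_\infty=K*\varrho$ of $S$ is thus positive on the real line.

Choose a contour around $[-q,q]$ so thin that $S_\infty$ has no zeros on or inside it. By residues, $\mathcal D$ is the Fredholm determinant of the kernel $K(z-z')-1$ with the measure $R\,dz/(2\pi iS)$ on this contour. The Fredholm series and Hadamard's inequality give $\mathcal D=\mathcal D_\infty+O(\delta)$, where

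$$
\mathcal D_\infty=\det\big(1-\mathcal P+|1\rangle\langle1|\big)\quad\text{on }L^2(d\varrho/S_\infty)
$$

and $\mathcal P$ has the kernel $K(x-y)$.

The operator $\mathcal P$ is self-adjoint and of trace class, has a positive kernel, and satisfies $\mathcal PS_\infty=S_\infty$. By the Perron–Frobenius theorem, $1-\mathcal P\ge0$, with null space spanned by $S_\infty$. Since $\langle1,S_\infty\rangle=1$, we conclude that $\mathcal D_\infty>0$.

The Fredholm series likewise gives, for either state,

$$
\det G=\big[\det(1-\hat K)+O(\delta)\big]\prod_{\rm roots}2\pi\zeta'.
$$

**Step 3: reduction to labels.** For real $x$ we have $S(x)=2|R(x+ic)|\cos\pi\phi_L(x)$. The square bracket in (14), raised to the power $1/2$ and multiplied by $\prod_l|R(\mu_l+ic)|$, equals

$$
c^{-1/2}\exp\Big[-\tfrac14\iint\log\big((x-y)^2+c^2\big)\,d\sigma_L\,d\sigma_L\Big].
$$

Put $x_l=\zeta_\lambda(\mu_l)$, $I_i=\zeta_\lambda(\lambda_i)$, and $\Lambda(x,y)=\log\frac{\zeta_\lambda(x)-\zeta_\lambda(y)}{L(x-y)}$. Then, exactly,

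$$
\frac{\Delta(\mu)\Delta(\lambda)}{\prod(\mu_l-\lambda_i)}=\frac{\Delta(x)\Delta(I)}{\prod(x_l-I_i)}\,L^{-1/2}\,e^{-\frac12\iint\Lambda\,d\sigma_Ld\sigma_L}\Big[\prod_l\zeta_\lambda'(\mu_l)\prod_i\zeta_\lambda'(\lambda_i)\Big]^{1/2}.
$$

By Lemma 2, and by (13) in each variable, both double integrals are constants up to $O(\delta)$. Moreover,

$$
\prod_l\frac{\zeta_\lambda'(\mu_l)}{\zeta_\mu'(\mu_l)}=\exp\Big(-\int_{-q}^q\phi'\Big)+O(\delta).
$$

Define $\varphi=\phi_L\circ\zeta_\mu^{-1}$ and $x(J)=J-\varphi(J)$. Then $x_l=x(J_l)$ for the labels $J_l$ of $\mu$, and $\varphi'=O(L^{-1})$, $\varphi''=O(L^{-2})$. We have shown that

$$
F=C_1L^{-1/2}\,\mathcal K\,(1+O(\delta)),\qquad \mathcal K=\frac{\Delta(x)\Delta(I)}{\prod_{l,i}(x_l-I_i)}\prod_l\frac{\cos\pi\varphi(J_l)}{\pi}, \tag{15}
$$

with a constant $C_1>0$. From now on we keep the function $\varphi$ fixed and regard $\mathcal K$ as a function of the two sets of labels. We write $\varphi[J,J']$ for the divided difference. It is $O(L^{-1})$, and its first derivatives are $O(L^{-2})$.

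**Step 4: the holes.** Let $\mathcal R(t)=\prod_{J\in\mathcal J}(t-x(J))/\prod_{I\in\mathcal I_0}(t-I)$. Removing one pair $b',b$ from $\mathcal J,\mathcal I_0$ multiplies $|\mathcal K|$ by

$$
\frac{|{\rm Res}_b\,\mathcal R|}{|\mathcal R'(x(b'))|}\cdot\frac{\pi}{|x(b')-b|\cos\pi\varphi(b')}. \tag{16}
$$

For $t=x(t^*)$ within $O(M)$ of $b$, the reflection formula gives $|\mathcal R(t)|=V(t)\,|\cos\pi t^*|/|\sin\pi t|$, where

$$
V(t)=(1+O(\delta))\,\frac{\Gamma(t^*+\frac12)\Gamma(\bar N+\frac32-t^*)}{\Gamma(t)\Gamma(\bar N+1-t)}\prod_{J\in\mathcal J}\big(1-\varphi[t^*,J]\big).
$$

The first factor accounts for $Y_\pm$. The ratio of Gamma functions is

$$
t^{1/2+\varphi(t^*)}(\bar N-t)^{1/2-\varphi(t^*)}\big(1+O(1/L)\big).
$$

Hence $V(b)/V(x(b'))=1+O(\delta\log L)$. To this relative accuracy, the factor (16) for the $a$-th pair equals

$$
\frac{\cos\pi\phi(h_a)}{\pi|b_a'-b_a-\phi(h_a)|}=|\hat u_a(d_a)|.
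$$

When all $m$ pairs are removed, the additional factors are cross-ratios of well-separated pairs, and each is $1+O(\delta)$.

The sign of $\mathcal K$ is $(-1)^{\#\{(J,I):J<I\}}$, because $|\varphi|<1/2$. The removal lowers this count by

$$
\sum_a\big(\bar N+d_a-\mathbf 1_{d_a\ge1}\big)-\tfrac12m(m-1).
$$

The sign $(-1)^{\sum d_a}$ is cancelled by the signs included in our vectors, and $\hat u_a(d_a)<0$ exactly when $d_a\ge1$. Up to a sign depending only on $N$ and $m$, the holes therefore contribute $\prod_a\hat u_a(d_a)$.

**Step 5: the edges.** The reflection formula gives

$$
\mathcal K(\mathcal J,\mathcal I_0)=\Delta(\mathcal J)\prod_{J>J'}\big(1-\varphi[J,J']\big)\prod_J\frac{(-1)^{J-\bar N-1/2}}{\Gamma(x(J))\,\Gamma(\bar N+1-x(J))}. \tag{17}
$$

Set $\nu_+=\frac12-\varphi(\bar N+\frac12)$ and $\nu_-=\frac12+\varphi(\frac12)$. Both are $\nu+O(\delta)$ by Step 1.

Adding a box to $Y_+$ raises the label $J=\bar N+\frac12+{\rm ct}$ by one. This multiplies the middle product in (17) by $1+O(1/L)$. It multiplies the last product by

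$$
\frac{x(J)-\bar N}{x(J)}\Big(1+O\Big(\frac{\log L}L\Big)\Big)=\frac{\nu_++{\rm ct}}{\bar N+1+{\rm ct}}\Big(1+O\Big(\frac{\log L}L\Big)\Big).
$$

The left edge is symmetric. By the hook-content formula [16],

$$
\Delta(\mathcal J)/\Delta(\mathcal J_0)=s_{Y_+}(\bar N+1)\,s_{Y_-}(\bar N+1)\,(1+O(\delta^2)),
$$

where the error comes from pairs of labels at opposite edges. There are at most $2M$ boxes. Thus the edges contribute $s_{Y_+}(\nu_+)s_{Y_-}(\nu_-)(1+O(\delta\log L))$.

**Step 6: the filled blocks.** It remains to evaluate (17) at $\mathcal J=\mathcal J_0$. Write $\varphi_i=\varphi(i+\frac12)$, let $\Psi$ be the digamma function, and expand the logarithm of the middle product. Its linear term is

$$
-\sum_{i=0}^{\bar N}\varphi_i\,[\Psi(i+1)-\Psi(\bar N-i+1)].
$$

Its quadratic term is a Riemann sum, equal to a constant up to $O(\delta)$. The remaining terms total $O(1/L)$. Therefore

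$$
\log|\mathcal K(\mathcal J_0,\mathcal I_0)|=\sum_{i=1}^{\bar N}\log\frac{\Gamma(i)\Gamma(i+1)}{\Gamma(i+\frac12)^2}-\sum_{i=0}^{\bar N}\big[\Theta_i(-\varphi_i)+\Theta_{\bar N-i}(\varphi_i)\big]+{\rm const}+O(\delta),
$$

where

$$
\Theta_i(t)=\log\frac{\Gamma(i+\frac12+t)}{\Gamma(i+\frac12)}-t\,\Psi(i+1)=\frac{t^2-t}{2(i+1)}+O\big((i+1)^{-2}\big).
$$

This expansion may be differentiated in $t$.

The first sum is $\frac14\log N+{\rm const}+O(1/N)$. Up to $O(\delta)$, the number $\varphi_i$ is a fixed smooth function of $i/\bar N$ with endpoint values $\mp(\frac12-\nu)$. The second sum is therefore $(\nu^2-\frac14)\log N+{\rm const}+O(\delta\log L)$. We obtain

$$
|\mathcal K(\mathcal J_0,\mathcal I_0)|=C_2N^{1/2-\nu^2}\big(1+O(\delta\log L)\big)
$$

with a constant $C_2>0$. Together with (15), this proves (12) with $\mathcal A=C_1^2C_2^2$. ∎

### 4.2. Summation over soft states

Consider a Hilbert space with orthonormal basis $|j',Y_+,Y_-\rangle$, indexed by all $j'\in\mathbb Z^m$ and all pairs of partitions. We identify the vectors having $|j_a'|\le2M$ and $|Y_\pm|\le M$ with the Bethe vectors above. We take the others to be orthogonal to the Fock space. Define

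$$
T_k^j=\sum_{\sum d_a+|Y_+|-|Y_-|=k}s_{Y_+}(\nu)\,s_{Y_-}(\nu)\prod_a\hat u_a(d_a)\;|j+d,Y_+,Y_-\rangle .
$$

**Lemma 3.** *Let $\Pi$ be the projection onto the soft states. Uniformly in $k$, we have $\|T_k^j\|^2\le g_0$ and*

$$
\big\|N^{(\theta-1)/2}\,\Pi a_k^\dagger|\lambda\rangle-\sqrt{\mathcal A}\,T_k^j\big\|\le CL^{-3/16}. \tag{18}
$$

*Proof.* We use the Cauchy identity [16], a form of which underlies the summation in [12]. For complex $t$, and with $(\cdot)_l$ the rising factorial, it reads

$$
\sum_{|Y|=l}|s_Y(t)|^2=(|t|^2)_l/l!\,.
$$

The numbers $\pi_l=(\nu^2)_l/l!\le C(l+1)^{\nu^2-1}$ are the Taylor coefficients of $(1-z)^{-\nu^2}$. Hence

$$
\sum_{l-l'=r}\pi_l\pi_{l'}=g_r. \tag{19}
$$

This gives $\|T_k^j\|^2\le g_0$. The terms of (19) with $\max(l,l')>M$ total $O(M^{\theta-1})$, uniformly in $r$. Also $\sum_{|d|>M}\hat u_a(d)^2=O(1/M)$. The non-soft part of $T_k^j$ thus has norm at most $CM^{(\theta-1)/2}\le CL^{-3/16}$.

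When (11) equals $k$, we have $\langle\mu|a_k^\dagger|\lambda\rangle=\sqrt L\,\langle\mu|\hat\psi^\dagger(0)|\lambda\rangle$. Otherwise this matrix element vanishes.

It remains to replace $\nu_\pm$ by $\nu$ in (12). Let $s_Y^*$ be the root mean square of $|s_Y|$ on the circle $|t-\nu|=1/5$. Cauchy's estimates give

$$
|s_Y(\nu)|\le s_Y^*,\qquad |s_Y(\nu_\pm)-s_Y(\nu)|\le C\delta s_Y^*.
$$

On that circle $|t|^2<0.49$, so $\sum_{|Y|=l}(s_Y^*)^2\le C(l+1)^{-0.51}$. This sequence is square summable, so its analogue of (19) is bounded in $r$. The error on the soft states therefore has norm $O(\delta\log L)$. ∎

### 4.3. An inequality for the transfer matrix

In an excited state the field operator can lower the energy, so an energy sum rule alone does not bound the non-soft terms. We supplement it with the transfer matrix, whose eigenvalue vanishes at the holes.

Put $\mathsf f(x,y)=(x-y+ic)/(x-y)$. The eigenvalue of $\tau=\mathsf A+\mathsf D$ on $\lambda$ is $\tau_\lambda=\mathsf a+\mathsf d$, where

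$$
\mathsf a(z)=e^{-izL/2}\prod_l\mathsf f(z,\lambda_l),\qquad \mathsf d(z)=e^{izL/2}\prod_l\mathsf f(\lambda_l,z).
$$

For any real roots,

$$
|\mathsf d(z)/\mathsf a(z)|\le e^{-L\,{\rm Im}\,z}\qquad({\rm Im}\,z>0). \tag{20}
$$

**Proposition 2.** *Let $z$ lie in a fixed bounded set, with $1/L\le y={\rm Im}\,z\le c/4$. Let $F_\mu$ denote $\langle\mu|\hat\psi^\dagger(0)|\lambda\rangle$ if $\mu$ has $N+1$ particles, and $\langle\mu|\hat\psi(0)|\lambda\rangle$ if it has $N-1$. Summing over all states of both sectors,*

$$
\sum_\mu|F_\mu|^2\,\Big|\frac{\tau_\mu(z)}{\tau_\lambda(z)}-1\Big|^2\le\frac{C\log^2L}{y}. \tag{21}
$$

*Proof.* Put $w=\bar z$. We use three standard facts of the algebraic Bethe ansatz [14, 17].

(a) We have $\mathsf C(w)=\mathsf B(z)^\dagger$, $[\hat\psi(0),\mathsf A(w)]=0$, and $[\hat\psi(0),\mathsf D(w)]=-i\sqrt c\,\mathsf C(w)$.

(b) For a set $\mathcal V$, write $\mathbb B(\mathcal V)=\prod_{x\in\mathcal V}\mathsf B(x)|0\rangle$, and put $\mathsf h(x,y)=(x-y+ic)/ic$. If $w\in\mathcal V$, then

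$$
\mathsf C(w)\,\mathbb B(\mathcal V\setminus w)=\sum_{\substack{x,x'\in\mathcal V\\x\ne x'}}\frac{e^{-i(x-x')L/2}\prod_{t\in\mathcal V\setminus x}\mathsf f(x,t)\prod_{t\in\mathcal V\setminus x'}\mathsf f(t,x')}{\mathsf f(x,x')\,\mathsf h(x,w)\,\mathsf h(w,x')}\;\mathbb B(\mathcal V\setminus\{x,x'\}). \tag{22}
$$

(c) Put $Q(x)=\prod_l(x-\lambda_l)$. Slavnov's formula states that, up to a factor depending only on $\lambda$,

$$
\langle\mathbb B(\lambda),\mathbb B(t_1,\dots,t_N)\rangle=\frac{\det\big[Q(t_l)\,\partial_{\lambda_i}\tau_\lambda(t_l)\big]}{\prod_{i>l}(t_i-t_l)}.
$$

By (a) and completeness, the left side of (21) equals

$$
c\,|\tau_\lambda(z)|^{-2}\,\langle\lambda|\mathsf C(w)\mathsf B(z)+\mathsf B(z)\mathsf C(w)|\lambda\rangle. \tag{23}
$$

We combine (b) and (c), as is done for spin chains in [18]. Let $\mathsf a_l=e^{-i\lambda_lL/2}\prod_{i\ne l}\mathsf f(\lambda_l,\lambda_i)$. At $t_l=\lambda_l$, the Bethe equations reduce the matrix entry in (c) to $c\,Q'(\lambda_l)\,\mathsf a_l\,G_{il}$. Define the vector

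$$
\gamma=G^{-1}\nabla_\lambda\tau_\lambda(z)/\tau_\lambda(z).
$$

We normalize scalar products by $\|\mathbb B(\lambda)\|^2$. By Cramer's rule, replacing $\lambda_i$ by $z$ or by $w$ gives a scalar product of modulus

$$
\frac{|\tau_\lambda(z)|\,|z-\lambda_i|\,|\gamma_i|}{c\,|\mathsf a_i|}. \tag{24}
$$

Replacing $\lambda_i,\lambda_l$ by $z,w$ gives the modulus

$$
\frac{|\tau_\lambda(z)|^2\,|z-\lambda_i|^2\,|z-\lambda_l|^2\,|\gamma_i\bar\gamma_l-\gamma_l\bar\gamma_i|}{2y\,c^2\,|\mathsf a_i\mathsf a_l|\,|\lambda_i-\lambda_l|}. \tag{25}
$$

Now take $\mathcal V=\lambda\cup\{z,w\}$ in (22). On this set, $|x-x'|\,|\mathsf f(x,x')|$ and $|\mathsf h(x,x')|$ are bounded above and below by positive constants. By (20), $|\mathsf a|+|\mathsf d|\le C|\tau_\lambda(z)|$ at both $z$ and $w$. The terms of $\langle\lambda|\mathsf C(w)\mathsf B(z)|\lambda\rangle$ are of three kinds.

- If $\{x,x'\}=\{z,w\}$, the term is at most $C|\tau_\lambda(z)|^2/y$.
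- If exactly one of $x,x'$ is a root $\lambda_i$, the coefficient is at most $C|\mathsf a_i\tau_\lambda(z)|/(y|z-\lambda_i|)$. By (24), the term is at most $C|\tau_\lambda(z)|^2|\gamma_i|/y$.
- If $\{x,x'\}=\{\lambda_i,\lambda_l\}$, the coefficient is at most $C|\mathsf a_i\mathsf a_l||\lambda_i-\lambda_l|\,|z-\lambda_i|^{-2}|z-\lambda_l|^{-2}$. By (25), the term is at most $C|\tau_\lambda(z)|^2|\gamma_i\gamma_l|/y$.

Their sum is at most $C|\tau_\lambda(z)|^2(1+\|\gamma\|_1)^2/y$.

For $\mathsf B(z)\mathsf C(w)$ we take $\mathcal V=\lambda\cup\{w\}$. This gives those of the preceding terms with $x,x'\ne z$, divided by $\mathsf f(x,z)\mathsf f(z,x')$. This divisor is bounded away from zero, so the same estimate holds.

Finally, $|\partial_{\lambda_i}\tau_\lambda(z)|\le C|\tau_\lambda(z)|/|z-\lambda_i|$. The roots are separated by at least $1/(CL)$, since $\zeta_\lambda'\le CL$. By (1),

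$$
\|\gamma\|_1\le\frac CL\sum_i\frac1{|z-\lambda_i|}\le C\log L.
$$

Substitution in (23) proves (21). ∎

### 4.4. Saturation of the form factor expansion

**Proposition 3.** *For $0<\kappa<(1-2\theta)/8$, uniformly in $k\in\mathbb Z$,*

$$
\|(1-\Pi)a_k^\dagger|\lambda\rangle\|^2\le CL^{1-\theta-2\kappa}.
$$

*Proof.* **Step 1: sum rules.** For $\mu$ with $N\pm1$ particles, put $\omega_\mu=E_\mu-E_\lambda\mp E_F$. Let the weight $w_\mu$ be $|\langle\mu|a_k^\dagger|\lambda\rangle|^2$ or $|\langle\mu|a_k|\lambda\rangle|^2$, respectively. We consider only states with $|P_\mu-P_\lambda|=|p|$, since the others have zero weight.

The identity $[a_k,[\mathcal H,a_k^\dagger]]=p^2+4cn$ holds for quadratic forms on the $N$-particle sector. It gives

$$
\mathcal W:=\sum_\mu w_\mu=2\langle a_k^\dagger a_k\rangle+1\le CL,\qquad \sum_\mu w_\mu\omega_\mu=p^2+4cn-E_F. \tag{26}
$$

Since $w_\mu\le L|F_\mu|^2$, Proposition 2 gives

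$$
\sum_\mu w_\mu\,|\tau_\mu(z)/\tau_\lambda(z)|^2\le CL\log^2L/y. \tag{27}
$$

**Step 2: states of bounded energy.** By (4), every $\mu$ satisfies

$$
\omega_\mu=\sum_{\text{particles and holes of }\mu}|\varepsilon(x)|-\sum_a|\varepsilon(h_a^\lambda)|+O(1/L). \tag{28}
$$

In particular, $\omega_\mu\ge-C$.

Fix small disjoint closed intervals centred at $-q,h_1,\dots,h_m,q$, and call the one at $h_a$ $O_a$. Let $\ell_\pm$ be the mass of $\xi_\mu-\xi_\lambda$ in the interval at $\pm q$.

Suppose that $\omega_\mu\le1$. By (3) and (28), the distances of the particles and holes from $\{\pm q\}$ have a bounded sum. Hence, with the norm taken on a fixed bounded interval,

$$
(\xi_\mu-\xi_\lambda)(f)=\ell_+f(q)+\ell_-f(-q)+O(\|f\|_{C^1}). \tag{29}
$$

Using (4) with $f=1$ and $f=2x$, we find

$$
\ell_\pm=\pm(P_\mu-P_\lambda)/\varepsilon'(q)+O(1). \tag{30}
$$

Next let $f_z(x)=\log|\mathsf f(z,x)|$, so that $\|f_z\|_*\le C/y$. For $y\ge1/L$, equations (4) and (20) give

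$$
\log|\tau_\mu(z)/\tau_\lambda(z)|=(\xi_\mu-\xi_\lambda)(f_z^{\rm dr})+O(1). \tag{31}
$$

The function $f_z^{\rm dr}(x)+\log|z-x|$ is bounded in $C^1$ on bounded intervals, uniformly in $z$, because $f_z$ is bounded in $L^1(-q,q)$. At $z=\pm q+iy$ we therefore have

$$
\log|\tau_\mu(z)/\tau_\lambda(z)|=\ell_\pm\log(1/y)+O(1+|\ell_+|+|\ell_-|)+O(1/y). \tag{32}
$$

At $z_a=h_a^\lambda+i/L$, we separate the boundedly many atoms in $O_a$ and apply (29) and (30) to the rest. This gives

$$
|\tau_\mu(z_a)/\tau_\lambda(z_a)|\ge e^{-C(1+|p|)}\,L\prod_{\text{holes }h'\text{ of }\mu\text{ in }O_a}|h'-h_a^\lambda|. \tag{33}
$$

**Step 3: large momenta.** Fix a small $\beta>0$, and suppose that $|p|>\beta\log L$. By (30) and (32), there is a fixed $y=y(\beta)$ such that every state with $\omega_\mu\le1$ has $|\tau_\mu/\tau_\lambda|\ge L$ at one of the points $\pm q+iy$. By (27), these states have total weight $o(1)$.

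The sum rule (26) now gives $\mathcal W\le C(1+p^2)$. The kinetic energy gives $p^2\langle a_k^\dagger a_k\rangle\le E_\lambda\le CL$. Together these imply $\mathcal W\le CL^{1/2}$, which suffices.

From now on $|p|\le\beta\log L$. We write $\lesssim$ for an inequality up to a factor $C_\beta L^{C\beta}$, where the constant in the exponent does not depend on $\beta$.

**Step 4: displaced holes and excited edges.** We assign two numbers $\eta_\mu$ and $D_\mu$ to every state.

- Call $\mu$ *regular* if $\omega_\mu\le1$ and each $O_a$ contains exactly one hole $h_a'$. Put $\eta_\mu=\max_a|h_a'-h_a^\lambda|$, or $\eta_\mu=0$ if $m=0$. Let $D_\mu$ be the sum of the distances from $\{\pm q\}$ of all the other particles and holes.
- If $\omega_\mu\le1$ and some $O_a$ contains no hole, put $\eta_\mu=1$ and $D_\mu=0$.
- In all remaining cases, put $\eta_\mu=0$ and $D_\mu=1$.

In the last class, either $\omega_\mu>1$, or every $O_a$ contains a hole and one of them contains at least two. If the $O_a$ are short enough, (28) bounds $\omega_\mu$ below by a positive constant in this class. Thus (3) and (28) give, in all cases,

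$$
D_\mu\le C\omega_\mu+C'(\eta_\mu+1/L). \tag{34}
$$

By (33), and by (27) at $y=1/L$,

$$
\sum_\mu w_\mu\eta_\mu^2\lesssim1. \tag{35}
$$

Sum (34) with the weights $w_\mu$, and use (26), (35) and the Cauchy–Schwarz inequality. The result is

$$
\sum_\mu w_\mu D_\mu\lesssim\sqrt{\mathcal W}.
$$

Fix a small constant $c_0>0$. The states with $D_\mu>c_0\delta$ or $\eta_\mu>c_0\delta$ then have total weight

$$
\lesssim\delta^{-1}\sqrt{\mathcal W}+\delta^{-2}=L^{1/4}\sqrt{\mathcal W}+L^{1/2}. \tag{36}
$$

**Step 5: umklapp states.** The remaining $(N+1)$-particle states are regular, with $\eta_\mu,D_\mu\le c_0\delta$. Fill the $m$ holes $h_a'$ of such a state. Its labels then form a block $\mathcal J_0+u$, with $u\in\mathbb Z$, deformed at the edges by partitions of size at most $C(1+LD_\mu)$. Counting labels gives

$$
\ell_\pm=\tfrac12\pm\big[u-(\zeta_\mu-\zeta_\lambda)(\pm q)\big].
$$

By (4), (29) and (30), both $\zeta_\mu-\zeta_\lambda$ and $u$ are $O(\log L)$. If $c_0$ is small enough, the boosted state $\mu^0$ with roots $\mu_l-2\pi u/L$ is therefore soft. If $u=0$, then $\mu$ itself is soft.

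Suppose that $u\ne0$. We have $\zeta_\mu(x)=\zeta_{\mu^0}(x-2\pi u/L)+u$. Lemma 2 and Step 1 of Proposition 1 give

$$
\ell_\pm=\nu\pm uZ(q)+o(1).
$$

For these states the error in (29) is $O(\delta\|f\|_{C^1})$, so the last error in (32) becomes $O(\delta/y)$. We choose $y=\delta$. Since $Z(q)>1$,

$$
\nu+Z(q)=\frac1{2Z(q)}+Z(q)>\frac32 .
$$

For large $L$, it follows that $|\tau_\mu/\tau_\lambda|\ge\delta^{-3/2}$ at one of the points $\pm q+i\delta$. By (27), all these states together have weight at most

$$
CL\delta^2\log^2L=CL^{1/2}\log^2L. \tag{37}
$$

**Step 6: conclusion.** The $(N+1)$-particle sector carries at least half of $\mathcal W$. By Lemma 3, its soft part has weight at most $CL^{1-\theta}$. With (36) and (37),

$$
\mathcal W\lesssim L^{1-\theta}+L^{1/4}\sqrt{\mathcal W}.
$$

Since $\theta<1/2$, this implies $\mathcal W\lesssim L^{1-\theta}$. Substituting this bound into (36), we find that the non-soft weight is

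$$
\lesssim L^{3/4-\theta/2}=L^{1-\theta-(1-2\theta)/4}.
$$

Choosing $\beta$ small enough proves the proposition. ∎

### 4.5. Evaluation of the reduced density matrix

*Proof of the Theorem.* Lemma 3 and Proposition 3 give, for all $k$ and $j$,

$$
\big\|N^{(\theta-1)/2}a_k^\dagger|j,N\rangle-\sqrt{\mathcal A}\,T_k^j\big\|\le CN^{-\kappa}.
$$

At fixed $j$, the error vectors with different $k$ are orthogonal. For a normalized $f\in L^2(\mathbb T)$, put

$$
a^\dagger(f)=\sum_k\hat f(k)a_k^\dagger,\qquad T=\sum_{j,k}\hat\chi(j)\hat f(k)\,T_k^j.
$$

We sum over $k$ by orthogonality and over $j$ by the triangle inequality. This gives

$$
\big\|N^{(\theta-1)/2}a^\dagger(f)|\chi,N\rangle-\sqrt{\mathcal A}\,T\big\|\le Ce_\chi. \tag{38}
$$

Represent the index $j'$ by the function $e^{2\pi ij'\cdot X}$. Since $\sum_d\hat u_a(d)e^{2\pi id(X_a-s)}=\overline{u_a(s-X_a)}$, the $(Y_+,Y_-)$ component of $T$ is

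$$
s_{Y_+}(\nu)\,s_{Y_-}(\nu)\,\chi(X)\int_0^1\overline{U_X(s)}\,f(s)\,e^{-2\pi i(|Y_+|-|Y_-|)s}\,ds. \tag{39}
$$

By (19), $\|T\|^2=\langle f,\mathcal G[\chi]f\rangle\le g_0$. On the other hand,

$$
\|a^\dagger(f)|\chi,N\rangle\|^2=\langle f,\hat\rho_1f\rangle+1.
$$

Since (38) is uniform in $f$, this proves (6).

The scalar product of $T$ with $|\chi',N+1\rangle$ selects $Y_\pm=\emptyset$ in (39). Taking this scalar product in (38), and then the supremum over $f$, proves (7). ∎

## 5. Concluding remarks

We have shown that finitely many dark solitons leave the exponent of the quasi-condensate unchanged and modify its prefactor by the explicit ratio (8). The identification of the soliton and ground-state condensate fractions, assumed in [8], is asymptotically exact for the localized packets of Corollary 2 at every coupling. It fails for the eigenstates, and for packets whose solitons have spread over the ring. Proposition 3 establishes the saturation of the form factor expansion in these excited states, at the order $N^{1-\theta}$ that determines the condensate.

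The theorem concerns $N\to\infty$ at fixed $c/n$, with distinct hole rapidities inside the Fermi sea. Its constants are not claimed to be uniform as $c/n\to0$, so it does not test the numerical fits of [8] at small $N$. The condition $e_\chi\to0$ allows the width of a packet in quantum numbers to grow as a small power of $N$. It does not cover the equal-weight superposition of all hole positions, or Gaussian widths proportional to $N$. Such widths are needed to resolve the density notch itself, and the corresponding extension remains open.
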